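# A short proof of the Hausel–Letellier–Rodriguez Villegas theorems on quivers over Frobenius algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausel, Letellier and Rodriguez Villegas proved two theorems on locally free representations of a quiver over a commutative Frobenius algebra $R$. Their number is independent of the orientation, and the number over $R[\epsilon]$ equals the number for the preprojective algebra over $R$. We derive both theorems from the fact that a matrix and its transpose have the same rank. The proof covers all representations and absolutely indecomposable ones, over finite and algebraically closed fields. It uses no Fourier transform, characters or $\ell$-adic cohomology, and it removes the original hypothesis on roots of unity.

## 1. Introduction

### The theorem

Let $k$ be a finite or algebraically closed field. Let $R\neq0$ be a commutative *Frobenius* $k$-algebra. This means that $\dim_kR<\infty$ and that there is a linear form $\lambda:R\to k$ for which the pairing $(r,s)\mapsto\lambda(rs)$ is nondegenerate. Put $R[\epsilon]=R[t]/(t^2)$.

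Let $Q=(Q_0,Q_1)$ be a finite quiver, with loops and multiple arrows allowed. Let $\alpha\in\mathbb Z_{\ge0}^{Q_0}$ and $|\alpha|=\sum_i\alpha_i$. For an arrow $\rho:i\to j$ put
$$V_\rho=\operatorname{Hom}_R(R^{\alpha_i},R^{\alpha_j}),\qquad W_\rho=\operatorname{Hom}_R(R^{\alpha_j},R^{\alpha_i}),$$
and set
$$V=\bigoplus_\rho V_\rho,\qquad W=\bigoplus_\rho W_\rho,\qquad A=\prod_i\operatorname{End}_R(R^{\alpha_i}).$$
We regard elements of $V_\rho$, $W_\rho$ and $A$ as block matrices acting on $\bigoplus_iR^{\alpha_i}$, and write $[u,v]=uv-vu$. All dimensions are taken over $k$.

For each algebra $\Lambda$ below, the locally free representations of rank $\alpha$ form a set $X$. Their isomorphism classes are the orbits of a group $G$ acting by conjugation.

| $\Lambda$ | $X$ | $G$ |
|---|---|---|
| path algebra $RQ$ | $V$ | $A^\times$ |
| path algebra $R[\epsilon]Q$ | $V+\epsilon V$ | $A^\times+\epsilon A$ |
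| preprojective algebra $\Pi_R(Q)$ | $\{(x,y)\in V\times W:\sum_\rho[x_\rho,y_\rho]=0\}$ | $A^\times$ |

Let $X^{\rm ai}\subseteq X$ be the set of *absolutely indecomposable* representations, those that are nonzero and indecomposable after extending scalars to $\bar k$. For $Y=X$ or $Y=X^{\rm ai}$ put
$$I(Y)=\{(x,g)\in Y\times G: g\cdot x=x\}.$$

If $k$ is finite, let $\nu(Y)=|Y/G|$. If $k$ is algebraically closed, let
$$\nu(Y)=(c,\ \dim I(Y)-\dim G),$$
where $c$ is the number of irreducible components of $I(Y)$ of maximal dimension. The set $I(Y)$ is constructible (see §4), and we put $\nu(\emptyset)=(0,-\infty)$. In both cases define
$$m_\alpha(\Lambda)=\nu(X),\qquad a_\alpha(\Lambda)=\nu(X^{\rm ai}).$$

**Theorem.** *Let $(\Lambda,\Lambda')$ be one of the following pairs:*

1. *$(RQ,\ RQ')$, where $Q'$ is obtained from $Q$ by reversing some arrows;*
2. *$(R[\epsilon]Q,\ \Pi_R(Q))$.*

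*Then $m_\alpha(\Lambda)=m_\alpha(\Lambda')$ and $a_\alpha(\Lambda)=a_\alpha(\Lambda')$ for every $\alpha$.*

Throughout, a prime marks the objects attached to $\Lambda'$. The case $\alpha=0$ is trivial, so we assume $\alpha\ne0$.

### Previous results

For $R=k$, case 1 is due to Kac [Ka]. It is the "fundamental lemma" of [KR]. For the Jordan quiver with $R=k$ finite, the equality of the $m_\alpha$ in case 2 is due to Jambor and Plesken [JP]; see also [PSS].

The general result is due to Hausel, Letellier and Rodriguez Villegas [HLR, Theorems 1.1 and 1.2]. For $a_\alpha$ they assume that $R$ is split local and that $k$ contains a primitive $|\alpha|$-th root of unity. Theirs is the only proof of the full result that I know.

Vernet [Ve] expresses the numbers $a_\alpha(RQ)$ through point counts of the zero fibre of the moment map. He treats $R=\mathbb F_q[t]/(t^d)$ and notes an extension to split local Frobenius algebras. His formula implies case 1 for these numbers without roots of unity.

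### What is new

The contribution is a shorter and more elementary proof. Its main point is that the fixed-point equations for $R[\epsilon]Q$ and for $\Pi_R(Q)$ are transposed linear systems over a common base.

| Step | In [HLR] | Here |
|---|---|---|
| $m_\alpha$, $k$ finite | Fourier transform, a twisted group action, isotypic components (§§3–4) | one trace identity |
| $m_\alpha$, $k=\bar k$ | trace formula, Deligne's weight bounds, $\ell$-adic direct images, Weil restriction (§5.2) | the same identity, with no reduction to finite fields |
| $a_\alpha$, $k$ finite | Jordan decomposition in stabilizers and a determinant character (§5.1) | a Krull–Schmidt induction |
| $a_\alpha$, $k=\bar k$ | the same tools as for $m_\alpha$ (§5.2) | Lang–Weil and the Lefschetz principle |

The proof also removes the extra hypotheses on $a_\alpha$. The substantial one is the root of unity, which excludes $\mathbb F_q$ unless $|\alpha|$ divides $q-1$, and excludes every field whose characteristic divides $|\alpha|$.

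Several ingredients are classical. Comparing fixed points on a space and its dual is the usual proof of Brauer's lemma (cf. [KR, §5.5]). The moment map appears as a transpose in [CH, Lemma 4.2]. Recovering absolutely indecomposable counts from total counts, and reading geometric invariants from point counts, go back to Kac [Ka]. See [Mo] for a general treatment of the former.

### Standard results used

The statement about $m_\alpha$ needs only linear algebra, basic dimension theory and Burnside's formula $|Y/G|=|I(Y)|/|G|$. For $a_\alpha$ we also use the Krull–Schmidt theorem and the following general facts.

* **Lang's theorem** [SS, Part I, §2]. Let a connected linear algebraic group $H$ act on a variety, everything being defined over $\mathbb F_q$, and suppose that all stabilizers are connected. Then the rational points of each Frobenius-stable orbit form exactly one $H(\mathbb F_q)$-orbit.
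* **The Lang–Weil estimate** [LW]. A geometrically irreducible $\mathbb F_q$-variety of dimension $e$ has $(1+o(1))q^{re}$ points over $\mathbb F_{q^r}$ as $r\to\infty$. Any $\mathbb F_q$-variety of dimension less than $e$ has $o(q^{re})$ such points.
* **Chevalley–Tarski and the Lefschetz principle** [Ma, §§2.2, 3.2]. Over an algebraically closed field, a set defined by a first-order formula in the language of rings is constructible. A first-order sentence true in some algebraically closed field is true in $\overline{\mathbb F}_p$ for some prime $p$.

## 2. All representations

Put $\delta=0$ in case 1 and $\delta=\dim A$ in case 2. Then $G\cong G'\times k^\delta$ as a variety.

**Proposition.** *There are a variety $B$ and projections $I(X)\to B\leftarrow I(X')$ whose fibres over $b\in B$ are kernels of linear maps depending polynomially on $b$, and*
$$\dim I(X)_b=\dim I(X')_b+\delta\qquad\text{for all }b\in B.$$

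*Proof.* For matrices over $R$ put
$$\langle u,y\rangle=\lambda(\operatorname{tr}uy)=\sum_{s,t}\lambda(u_{st}y_{ts}).$$
Since $R$ is Frobenius, this pairing identifies $W_\rho$ with the $k$-dual of $V_\rho$, and $A$ with its own $k$-dual. Cyclicity of the trace gives
$$\langle[h,u],y\rangle=\langle u,[y,h]\rangle=\langle h,[u,y]\rangle.\tag{$*$}$$

*Case 1.* Take $B=A^\times$. The fibre over $g$ is a direct sum over the arrows. An arrow $\rho$ of $Q$ contributes the kernel of $u\mapsto[g,u]$ on $V_\rho$. Its reverse contributes the kernel of $y\mapsto[y,g]$ on $W_\rho$. By $(*)$ these two endomorphisms are transposes of each other, so their kernels have the same dimension.

*Case 2.* Take
$$B=\{(x,g)\in V\times A^\times:[g,x_\rho]=0\text{ for all }\rho\}.$$
The projections are $(x+\epsilon u,\ g+\epsilon h)\mapsto(x,g)$ and $((x,y),g)\mapsto(x,g)$.

Fix $(x,g)\in B$. Then
$$[g+\epsilon h,\ x_\rho+\epsilon u_\rho]=\epsilon\big([g,u_\rho]+[h,x_\rho]\big).$$
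So the fibre of $I(X)$ is the kernel of
$$L:V\oplus A\to V,\qquad L(u,h)=\big([g,u_\rho]+[h,x_\rho]\big)_\rho.$$
By $(*)$, the transpose of $L$ is
$$L^{\mathsf t}:W\to W\oplus A,\qquad L^{\mathsf t}(y)=\Big(\big([y_\rho,g]\big)_\rho,\ \sum_\rho[x_\rho,y_\rho]\Big).$$
The equation $L^{\mathsf t}(y)=0$ says that $g$ fixes $y$ and that $(x,y)$ satisfies the preprojective relation. So the fibre of $I(X')$ is $\ker L^{\mathsf t}$. Since $L$ and $L^{\mathsf t}$ have the same rank and $\dim V=\dim W$, we get $\dim\ker L=\dim\ker L^{\mathsf t}+\dim A$. ∎

**Proof that $m_\alpha(\Lambda)=m_\alpha(\Lambda')$.** If $k=\mathbb F_q$, the Proposition gives $|I(X)|=q^\delta|I(X')|$. Also $|G|=q^\delta|G'|$. Burnside's formula gives the result.

If $k$ is algebraically closed, partition $B$ into finitely many irreducible locally closed pieces on which the fibre dimensions are constant. Over each piece, $I(X)$ and $I(X')$ are vector bundles. Their total spaces are irreducible, and their dimensions differ by $\delta=\dim G-\dim G'$.

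When a variety is partitioned into finitely many irreducible locally closed sets, its components of maximal dimension are the closures of the pieces of maximal dimension, one for each such piece. Hence $\nu(X)=\nu(X')$. ∎

## 3. Absolutely indecomposable representations over a finite field

Let $k=\mathbb F_q$ and $\bar R=R\otimes_k\bar k$. If $\bar R$ is not local, it has a nontrivial idempotent. This idempotent splits every nonzero locally free representation, so both numbers $a_\alpha$ are zero. We may therefore assume that $\bar R$ is local, and then so is $\bar R[\epsilon]$.

For $\beta\neq0$, let $M_\beta$ be the set of isomorphism classes of locally free representations of $\Lambda\otimes_k\bar k$ of rank $\beta$. Let $N_\beta\subseteq M_\beta$ consist of the indecomposable ones.

Let $F$ be the automorphism $b\otimes z\mapsto b\otimes z^q$ of $\bar R$, applied to matrix entries. It permutes $M_\beta$ and $N_\beta$, all its cycles are finite, and it commutes with direct sums.

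Over $\bar k$, the group $G$ and all stabilizers are unit groups of finite-dimensional algebras. They are open in vector spaces, hence connected. By Lang's theorem, the fixed points of $F^r$ on $M_\beta$ therefore correspond bijectively to the isomorphism classes over $\mathbb F_{q^r}$. Thus
$$|M_\beta^{F^r}|=m_\beta(\Lambda\otimes\mathbb F_{q^r}),\qquad |N_\beta^{F^r}|=a_\beta(\Lambda\otimes\mathbb F_{q^r}),$$
and likewise for $\Lambda'$. Applying §2 to the Frobenius $\mathbb F_{q^r}$-algebra $R\otimes\mathbb F_{q^r}$ gives
$$|M_\beta^{F^r}|=|(M'_\beta)^{F^r}|<\infty\qquad\text{for all }\beta\ne0,\ r\geq1.\tag{1}$$

**Claim.** *For every $\beta\ne0$ there is an $F$-equivariant bijection $N_\beta\to N'_\beta$.*

*Proof.* We use induction on $|\beta|$. Over a local ring, a direct summand of a free module of finite rank is free. So summands of locally free representations are locally free.

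By Krull–Schmidt, $M_\beta\setminus N_\beta$ is thus the set of multisets of at least two elements of $\bigsqcup_\gamma N_\gamma$ whose ranks sum to $\beta$. This description is $F$-equivariant and involves only ranks with $|\gamma|<|\beta|$. For $|\beta|=1$ the set is empty.

By induction, $M_\beta\setminus N_\beta$ and $M'_\beta\setminus N'_\beta$ are in $F$-equivariant bijection. Subtracting their numbers of fixed points from (1) gives
$$|N_\beta^{F^r}|=|(N'_\beta)^{F^r}|\qquad\text{for all }r\geq 1.$$

If $F$ has $n_s$ cycles of length $s$ on $N_\beta$, then $|N_\beta^{F^r}|=\sum_{s\mid r}s\,n_s$. These equations determine the $n_s$ recursively. So $N_\beta$ and $N'_\beta$ have the same number of cycles of each length, which proves the Claim. ∎

Taking $F$-fixed points with $\beta=\alpha$ gives $a_\alpha(\Lambda)=a_\alpha(\Lambda')$.

## 4. Indecomposable representations over an algebraically closed field

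We first record the dimension of a set, and its number of components of maximal dimension, in a form to which the Lefschetz principle applies.

Let $K$ be algebraically closed, $Z\subseteq K^N$, $c\ge1$ and $e\ge0$. A *certificate of type $(c,e)$* for $Z$ consists of the following data.

* Nonempty sets $U_j=\{f_j=0,\ h_j\ne0\}\subseteq K^{e+1}$ for $1\le j\le c$, where $f_j,h_j$ are polynomials and $f_j$ is irreducible.
* An injection $\varphi:\bigsqcup_jU_j\to Z$ whose coordinates on $U_j$ are polynomials divided by $h_j$.
* For each choice of $e$ of the $N$ coordinates, a nonzero polynomial in those coordinates that vanishes on $Z\setminus\operatorname{im}\varphi$.

**Lemma.**

*(a) A nonempty constructible set of dimension $e$ with $c$ components of that dimension has a certificate of type $(c,e)$.*

*(b) If $K=\overline{\mathbb F}_q$ and $Z$ has a certificate of type $(c,e)$ with coefficients in $\mathbb F_q$, then $|Z\cap\mathbb F_{q^r}^N|\sim c\,q^{re}$ as $r\to\infty$.*

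*Proof.* (a) Every irreducible variety is birational to a hypersurface [Ha, I.4.9]. So each $e$-dimensional component of $\overline Z$ has a dense open subset that lies in $Z$, misses the other components, and is isomorphic to a set of the form $U_j$. These isomorphisms define $\varphi$, after replacing each $h_j$ by a power. The rest of $Z$ has dimension less than $e$, so its projection to any $e$ coordinates is not dense.

(b) The map $\varphi$ is injective and commutes with Frobenius. It therefore matches the $\mathbb F_{q^r}$-points of $\bigsqcup_jU_j$ with those of its image. Each $U_j$ is irreducible of dimension $e$. The rest of $Z$ lies in a closed set, defined over $\mathbb F_q$, on which any $e$ coordinates are algebraically dependent. That set has dimension less than $e$. Now apply Lang–Weil. ∎

**End of the proof of the Theorem.** Let $k$ be algebraically closed. Fix the quivers, the case of the Theorem, $\alpha$, and $n=\dim R$.

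A commutative Frobenius algebra structure on $K^n$ is a tuple $s$, listing the multiplication table, the unit and $\lambda$. The axioms are first-order conditions on $s$.

Let $Z_s$ and $Z'_s$ be the sets $I(X^{\rm ai})$ attached to $\Lambda$ and $\Lambda'$ for the algebra $s$. A nonzero representation is indecomposable exactly when its only idempotent endomorphisms are $0$ and $1$. Hence $Z_s$ and $Z'_s$ are defined by first-order formulas in $s$ and the matrix coordinates, and the same formulas work over every algebraically closed field $K$. In particular, both sets are constructible. The groups $G$ and $G'$ are nonempty open subsets of affine spaces whose dimensions $\ell$ and $\ell'$ depend only on $n$ and $\alpha$.

For the given algebra $R$, let the two sets have dimensions $e$ and $e'$, with $c$ and $c'$ components of maximal dimension. By part (a) of the Lemma, the following statement holds in $k$ for some integer $D$:

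> There is a commutative Frobenius algebra structure $s$ of dimension $n$ such that $Z_s$ and $Z'_s$ have certificates of types $(c,e)$ and $(c',e')$, with all polynomials of degree at most $D$.

If one of the two sets for $R$ is empty, we replace its clause by "is empty".

This statement is a first-order sentence. Indeed, it quantifies over finitely many coefficients, and irreducibility says that a nonconstant polynomial is not a product of two polynomials of smaller degree. So it holds in some $\overline{\mathbb F}_p$.

Choose such an $s$ and such certificates over $\overline{\mathbb F}_p$, and a finite field $\mathbb F_q$ containing all their coefficients. Then $s$ defines a Frobenius algebra over each $\mathbb F_{q^r}$. By the definition of absolute indecomposability, the $\mathbb F_{q^r}$-points of $Z_s$ and $Z'_s$ are the two sets $I(X^{\rm ai})$ for that algebra. Burnside's formula and §3 give
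$$\frac{|Z_s(\mathbb F_{q^r})|}{|G(\mathbb F_{q^r})|}=\frac{|Z'_s(\mathbb F_{q^r})|}{|G'(\mathbb F_{q^r})|}\qquad\text{for all }r\geq1.$$

By part (b) of the Lemma, either both sets are empty, or
$$c\,q^{r(e-\ell)}\sim c'\,q^{r(e'-\ell')}\qquad(r\to\infty).$$
In either case $(c,e-\ell)=(c',e'-\ell')$. This is the equality $a_\alpha(\Lambda)=a_\alpha(\Lambda')$ over $k$. ∎
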